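\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}

\newcommand\F{{\mathbb{F}}}
\newcommand{\RFS}{\mathrm{RFS}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Recursive Fourier Sampling is not in the PH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recursive Fourier Sampling (RFS), introduced by Bernstein and Vazirani in 1993, was the first candidate for an oracle problem that lies in BQP but outside the Polynomial-Time Hierarchy (PH). Raz and Tal eventually separated the two classes using a different problem, while RFS was not known to lie outside even AM. We prove that the original candidate works. There are three contributions:
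\begin{enumerate}
\item We show that RFS is not in the PH, and we nearly determine its complexity at every depth. For $m$-bit secrets and recursion height $h$, the smallest depth-$d$ circuit has size between $2^{(m/50)^c}$ and $2^{3m^{c+1}}$, where $c=\lfloor (h-1)/(d-1)\rfloor$. The lower bound holds on average, with exponentially small advantage.

\item We give a switching lemma for restrictions whose live variables may be completely determined by the fixed ones. It requires only that decision lists be unable to find them.

\item We construct such restrictions for RFS. A constant number of exact quantum queries locates a live variable, yet the restriction removes a full layer from a classical circuit.
\end{enumerate}
As in the formulation of Bernstein and Vazirani, the functions that turn secrets into bits are supplied by the oracle. The proof is elementary and uses no Fourier analysis of circuits.
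\end{abstract}

\section{Introduction}

Let $\ip{s}{x}$ denote the inner product modulo $2$ of two $m$-bit strings. Given the truth table of $x\mapsto\ip{s}{x}$, a quantum computer recovers the \emph{secret} $s$ with one query, while a classical computer needs $m$. Bernstein and Vazirani \cite{BV97} made this gap superpolynomial by nesting the problem inside itself, so that each bit of the truth table is the answer to a smaller instance. We work with the following version, in which all secrets have the same length.

\begin{definition}[after \cite{BV97}]
\label{def:rfs}
Consider the tree of height $h$ in which every internal node $v$ has one child $vx$ for each $x\in\{0,1\}^m$. An input to $\RFS_{m,h}$ consists of a bit $\ell_v$ for each leaf $v$ and a table $g_v:\{0,1\}^m\to\{0,1\}$ for each internal node $v$. The input is \emph{legal} if there are values $\val(v)\in\{0,1\}$ and secrets $s_v\in\{0,1\}^m$ such that $\val(v)=\ell_v$ at each leaf, and at each internal node
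\[
\val(vx)=\ip{s_v}{x}\ \text{ for all } x,\qquad\qquad \val(v)=g_v(s_v).
\]
The problem is to output the value of the root of a legal input.
\end{definition}

The values and secrets of a legal input are unique. To specify a legal input, one freely chooses the secrets, the entries $g_v(\sigma)$ with $\sigma\ne s_v$, and the value of the root.

The quantum algorithm evaluates the children of $v$ in superposition, applies the Hadamard transform to obtain $s_v$, looks up $g_v(s_v)$, and uncomputes $s_v$. It is exact and makes $2^{h+1}-1$ queries. The obvious classical algorithm evaluates $m$ children of each node it visits, and makes about $m^h$ queries. Alternation offers a simple improvement: one can cut the tree into horizontal bands and spend one quantifier on each band. Our main theorem says that nothing substantially better is possible.

Circuits in this paper have unbounded fan-in AND and OR gates and free negations. Size is the number of gates, and logarithms are to base $2$.

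\begin{theorem}
\label{thm:main}
Let $m$ be sufficiently large, let $2\le d\le h\le m/(100\log m)$, and set $c=\lfloor (h-1)/(d-1)\rfloor$.
\begin{enumerate}
\item Every depth-$d$ circuit of size at most $2^{(m/50)^c}$ computes $\RFS_{m,h}$ correctly on at most a $1/2+2^{-m/100}$ fraction of the legal inputs.
\item Some depth-$d$ circuit of size at most $2^{3m^{c+1}}$ computes $\RFS_{m,h}$ on all legal inputs.
\end{enumerate}
\end{theorem}

RFS is usually stated with a single size parameter $n$ and height about $\log n$, so that the quantum algorithm runs in polynomial time. In the \emph{halving} formulation of \cite{BV97}, the secrets have lengths $n,n/2,n/4,\ldots$. In the \emph{single-function} formulation, all secrets have length $n$ and all nodes share one oracle function $g$. Both contain Definition \ref{def:rfs} as a special case (Appendix \ref{app:formulations}), which gives:

\begin{corollary}
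\label{cor:oracle}
For either formulation there is an oracle $O$, consisting of legal instances, whose RFS language is in $\mathrm{EQP}^O\subseteq\mathrm{BQP}^O$ but not in $\mathrm{PH}^O$. Moreover, for every $k\ge1$ the language is not in $\Sigma_k\mathrm{TIME}^O\bigl(n^{(\log n)/(20k)}\bigr)$, and no polynomial-time machine with $o(\log n)$ alternations decides it.
\end{corollary}

Two ingredients of the proof may be useful elsewhere:
\begin{itemize}
\item A switching lemma (Theorem \ref{thm:general}) that applies to an arbitrary distribution on restrictions. The usual assumption that variables stay alive independently is replaced by a computational one: no narrow decision list can point to many live variables.

\item A bound on the power of decision lists that test parities of many independent secrets (Theorem \ref{thm:guess}). To name $b$ of the secrets with noticeable probability, a list must test $\Omega(mb)$ parities at once. The bound depends on neither the length of the list nor the number of secrets it may choose from.
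\end{itemize}

\subsection{The RFS vs.\ PH question}

Bernstein and Vazirani used RFS to separate BQP from BPP relative to an oracle, and it has long been conjectured that the same problem separates BQP from the PH (see \cite{Aar10}). The problem lies outside MA \cite{BV97,Aar03,McK12}, and there are lower bounds on its quantum query complexity \cite{Aar03} and on the degree of polynomials representing versions of it \cite{Joh08,Rem16}. To our knowledge, even a lower bound against AM was open.

For lack of progress on RFS, the search moved to other problems. Aaronson \cite{Aar10} proposed Forrelation, and Fefferman and Umans \cite{FU10} proposed a problem built from the Nisan-Wigderson generator. Raz and Tal \cite{RT22} then separated BQP from the PH with a version of Forrelation. Their separation is exponential, which no result about RFS can match, since RFS is solvable in time $n^{O(\log n)}$. But it does not settle the status of RFS, and the two problems are of different kinds. RFS has an exact quantum algorithm and an interactive proof with an efficient quantum prover \cite{McK12}, whereas Forrelation has no interactive proof relative to an oracle \cite{BHN+26}.

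The closest earlier work is that of Mantri \cite{Man26}. He introduces a variant of RFS that lies outside the PH and can be verified by interacting with an efficient quantum prover. For RFS itself, the bound recorded there is still the one against MA. Our theorem concerns the problem as originally posed, and comes with a nearly matching upper bound at each depth.

\subsection{Techniques}

We outline the proof in three steps.

\paragraph{Why restrictions can work at all.}
The acceptance probability of the quantum algorithm is a bounded polynomial of low degree \cite{BBC+01}. As Aaronson \cite{Aar10} and Fefferman and Umans \cite{FU10} stress, a lower bound must therefore use some property of circuits that such polynomials lack. Ordinary random restrictions do not, because they simplify quantum algorithms as well \cite{AIK22}.

Our restriction chooses random secrets in the bottom $t$ levels of the tree. It then fixes every variable in those levels, except for the entry $g_v(s_v)$ of each node $v$ of height $t$. What remains is an RFS instance of height $h-t$. Each table at height $t$ has one live entry out of $2^m$, so the restriction is very sparse. However, the position of that entry is written in the fixed variables beneath it, where the quantum algorithm can read it. We show that a DNF of width less than about $(m/20)^t$ simplifies just as if the position were independent of the fixed variables.

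\paragraph{Reducing the switching lemma to a statement about decision lists.}
Razborov's proof \cite{Raz95} of H{\aa}stad's switching lemma \cite{Has86} shows that when a DNF fails to simplify, a decoder with short advice can recover many live variables. Kelley \cite{Kel21} and Lyu \cite{Lyu22} observed, for the purpose of derandomization, that the decoder can be run on a full assignment and is then computationally very simple. We use the same observation in a different way. The decoder is a decision list, so it suffices to prove that decision lists cannot find the live variables. This holds even though our restriction is easily distinguished from an independent one.

\paragraph{Showing that the live variables are hidden.}
Call $g_v(s_v)$ the \emph{key} of $v$, and look at the first satisfied term of a decision list. The keys of the children of $v$ are parities of $s_v$. We prove that a term containing at most $mb/20$ keys at one height is very unlikely to contain $b$ keys at the next height. The number of keys thus falls by a factor $m/20$ per level.

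For decision trees, this is essentially the original argument of \cite{BV97}. A decision list is harder to handle, because it also learns from exponentially many earlier terms being false. We control this information by a dimension count over $\F_2$, together with color-coding \cite{AYZ95} to remove the dependence on the number of nodes. The statement is similar in spirit to the lifting theorem for decision lists of G\"o\"os, Kamath, Pitassi and Watson \cite{GKPW19}.

\section{A general switching lemma}
\label{sec:general}

Nothing in this section is specific to RFS.

\subsection{Preliminaries}

A \emph{term} is a conjunction of literals on distinct variables, and its \emph{width} is the number of literals. A \emph{list} is a finite sequence of terms. The width of a list or of a DNF is the largest width of its terms. The \emph{winner} of a list on an assignment $y$ is the first term that $y$ satisfies. Any event that refers to the winner includes the requirement that a winner exists.

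A \emph{restriction} $\rho$ assigns $0$, $1$ or $*$ to each variable. The variables assigned $*$ are its \emph{stars}. A \emph{random completion} of $\rho$ replaces the stars by independent uniform bits. We write $F|_\rho$ for the restricted function, and $\DT(F)$ for the least depth of a decision tree computing $F$.

\subsection{Decoding with a list}

\begin{theorem}
\label{thm:general}
Let $\rho$ be a random restriction with any distribution, let $y$ be a random completion of $\rho$, and let $w,k\ge1$ be integers. Suppose that for each integer $u$ with $k\le u<k+w$, every list of width at most $wu$ satisfies
\[
\Pr[\text{the winner on $y$ contains at least $u$ stars of $\rho$}]\le\epsilon_u .
\]
Then every DNF $F$ of width at most $w$ satisfies
\[
\Pr[\DT(F|_\rho)\ge k]\le\sum_{u=k}^{k+w-1}(8w)^u\,\epsilon_u .
\]
\end{theorem}

\begin{proof}
Write $F=T_1\lor T_2\lor\cdots$. Consider the decision tree for $F|_\rho$ that works in stages. As long as the function is not constant, it takes the first term that is not yet falsified and queries all of its unset variables. Each stage makes between $1$ and $w$ queries.

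Call $\rho$ \emph{bad} if $\DT(F|_\rho)\ge k$. For each bad $\rho$, fix a path of this tree with at least $k$ queries, and cut it at the end of the stage containing the $k$-th query. This gives indices $i_1,\ldots,i_r$, disjoint nonempty sets of stars $X_1,\ldots,X_r$, and assignments $\pi_j$ to $X_j$, such that
\begin{quote}
$T_{i_j}$ is the first term not falsified by $\rho\pi_1\cdots\pi_{j-1}$, and $X_j$ is the set of its variables that $\rho\pi_1\cdots\pi_{j-1}$ leaves unset.
\end{quote}
The total $u=\sum_j|X_j|$ satisfies $k\le u<k+w$ and $r\le u$. The \emph{advice} of $\rho$ records three things for each of the $u$ queries: the position of the variable within its term, the answer, and whether the query ends a stage. There are at most $(4w)^u$ advice strings of length $u$.

For each advice string $a$ with $r$ stages we define a list $L_a$ that does not depend on $\rho$. Go through all tuples $(i_1,\ldots,i_r)$ in lexicographic order. For each tuple, $a$ specifies a set $X_j$ of variables of $T_{i_j}$ and an assignment $\pi_j$ to $X_j$. Skip the tuple if a position is out of range or if these sets overlap. Otherwise append the term
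\begin{equation}
\label{eq:decoder}
T_{i_1}\ \land\ T_{i_2}|_{\pi_1}\ \land\ \cdots\ \land\ T_{i_r}|_{\pi_1\cdots\pi_{r-1}},
\end{equation}
unless it is identically false. The list $L_a$ has width at most $wr\le wu$.

Now let $\rho$ be bad with advice $a$. With probability $2^{-u}$, the completion $y$ sets every $X_j$ so as to satisfy the corresponding literals of $T_{i_j}$. We claim that in this case the winner of $L_a$ comes from the tuple belonging to $\rho$.

First, $y$ satisfies the term (\ref{eq:decoder}) of this tuple, because each literal of $T_{i_j}|_{\pi_1\cdots\pi_{j-1}}$ either is satisfied by $\rho$ or has its variable in $X_j$. Second, take an earlier tuple, and let $j$ be the first position where it differs, with index $i'<i_j$ there. The two tuples give the same $\pi_1,\ldots,\pi_{j-1}$, and $T_{i'}$ is falsified by $\rho\pi_1\cdots\pi_{j-1}$. So $T_{i'}|_{\pi_1\cdots\pi_{j-1}}$ is false on $y$. This proves the claim.

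The winner then contains all $u$ stars in $X_1\cup\cdots\cup X_r$. Hence
\[
2^{-u}\cdot\Pr[\rho\text{ is bad with advice }a]\le\epsilon_u ,
\]
and summing over $a$ completes the proof.
\end{proof}

\section{Few parities cannot point to many secrets}
\label{sec:guess}

This section analyzes one level of the tree in isolation. From now on $m$ is sufficiently large, and
\[
\lambda=\lfloor m/20\rfloor .
\]
Fix a finite set $I$ of \emph{blocks}. A \emph{point} is a tuple $s=(s_v)_{v\in I}$ with each $s_v\in\F_2^m$. A \emph{system} is a set of equations of the form $\ip{s_v}{x}=e$, so that each equation involves a single block. Given a sequence of systems, the \emph{winner} at $s$ is the first system that $s$ satisfies.

\subsection{Counting the winners near a point}

\begin{lemma}
\label{lem:count}
Let $a,b\ge1$. Fix a sequence $E_1,E_2,\ldots$ of systems with at most $a$ equations each, and fix a point $z$. Let $J$ be the set of indices $i$ such that
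\begin{enumerate}
\item $z$ satisfies $E_i$, and
\item $E_i$ is the winner at some point $s^i$ that agrees with $z$ outside a set $V_i$ of $b$ blocks.
\end{enumerate}
Then $|J|\le\bigl(e(a+b)\bigr)^b\sum_{q=0}^{a}\binom{mb}{q}$.
\end{lemma}

\begin{proof}
Order each $V_i$ arbitrarily. Color the blocks independently, giving a block each of the colors $1,\ldots,b$ with probability $1/(a+b)$ and leaving it uncolored otherwise. Say that $i\in J$ \emph{survives} if the $r$-th block of $V_i$ has color $r$ for every $r$, and every block outside $V_i$ that appears in $E_i$ is uncolored. This has probability at least
\[
(a+b)^{-b}\left(\frac{a}{a+b}\right)^a\ge\bigl(e(a+b)\bigr)^{-b}.
\]
Fix a coloring under which at least this fraction of $J$ survives.

For each survivor $i$, let $\xi^i\in(\F_2^m)^b$ be the restriction of $s^i$ to $V_i$. Let $P_i:(\F_2^m)^b\to\F_2$ be the indicator function of those equations of $E_i$ that involve blocks of $V_i$, with the $r$-th argument standing for the $r$-th block of $V_i$. Then $P_i$ is a product of at most $a$ affine functions, and $P_i(\xi^i)=1$.

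Let $i<j$ be survivors. Since $E_j$ is the winner at $s^j$, the point $s^j$ violates an equation of $E_i$, say on block $v$. The point $z$ satisfies that equation, so $v\in V_j$. Suppose $v$ is the $r$-th block of $V_j$. Then $v$ has color $r$. As $i$ survives and $v$ appears in $E_i$, the block $v$ must also be the $r$-th block of $V_i$. Therefore $P_i(\xi^j)=0$.

The matrix $\bigl(P_i(\xi^j)\bigr)$ is thus triangular with ones on the diagonal, so the functions $P_i$ are linearly independent (the triangular criterion of \cite{BF92}). They are polynomials of degree at most $a$ in $mb$ Boolean variables, so there are at most $\sum_{q\le a}\binom{mb}{q}$ survivors.
\end{proof}

\subsection{The guessing bound}

In the application, each secret is uniform on a subset of $\F_2^m$. We need to know that a few equations cannot isolate an element of that subset.

\begin{definition}
A set $A\subseteq\F_2^m$ is \emph{$\alpha$-dense} if $|A\cap W|\ge\alpha|W|$ for every affine subspace $W$ with $|W|\ge2^{m/4}$.
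\end{definition}

A \emph{guess} is a pair $(v,\sigma)\in I\times\F_2^m$. It is \emph{correct} at $s$ if $s_v=\sigma$.

\begin{theorem}
\label{thm:guess}
Let $b\ge1$ be an integer and let $K\le2^{m/20}$. Fix a sequence of systems, each having at most $\lambda b$ equations and each carrying a set of at most $K$ guesses. Let $s$ be uniform on $\Omega=\prod_{v\in I}B_v$, where every $B_v$ is $2^{-m/4}$-dense. Then
\[
\Pr[\text{the winner at $s$ carries at least $b$ correct guesses}]\le2^{-mb/5}.
\]
\end{theorem}

\begin{proof}
We may assume $b\le K$. Put $a=\lambda b\le mb/20$, and let $\Gamma\subseteq\Omega$ be the event in question. For each $s\in\Gamma$, select $b$ correct guesses of its winner $E$. They concern $b$ distinct blocks, which form a set $V$. Call $z\in\Omega$ a \emph{partner} of $s$ if $z$ agrees with $s$ outside $V$ and satisfies $E$. We count the pairs $(s,z)$ in two ways.

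Fix $s\in\Gamma$. For $v\in V$, let $W_v$ be the affine subspace defined by the equations of $E$ on block $v$. We have $|B_v\cap W_v|\ge2^{-m/4}|W_v|$. This follows from density if $|W_v|\ge2^{m/4}$, and from $s_v\in B_v\cap W_v$ otherwise. The number of partners of $s$ is therefore
\[
\prod_{v\in V}|B_v\cap W_v|\ \ge\ 2^{-mb/4}\cdot2^{mb-a}\ \ge\ 2^{0.7mb}.
\]

Now fix $z\in\Omega$. If $z$ is a partner of $s$, then the index of the winner at $s$ lies in the set $J$ of Lemma \ref{lem:count}. We have $a+b\le mK$, and the binary entropy of $1/20$ is less than $0.29$, so $|J|\le(emK)^b\,2^{0.29mb}$. Given the winner, there are at most $K^b$ choices for the selected guesses. Together with $z$, these guesses determine $s$.

Comparing the two counts gives
\[
\frac{|\Gamma|}{|\Omega|}\le\left(emK^2\cdot2^{-0.41m}\right)^b\le2^{-mb/5},
\]
since $K^2\le2^{0.1m}$ and $em\le2^{0.1m}$.
\end{proof}

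\section{Restrictions with hidden stars}
\label{sec:restriction}

We now define the restriction and check the hypothesis of Theorem \ref{thm:general} for it.

\subsection{The construction}

A DNF may read tables anywhere in the tree, so the restriction has to thin out the upper tables as well. We keep track of this as follows. A \emph{pruned tree} is a tree as in Definition \ref{def:rfs}, of height at most $m$, with a nonempty \emph{allowed set} $A_v\subseteq\{0,1\}^m$ at each internal node. Its variables are the bits $\ell_v$ and the entries $g_v(\sigma)$ with $\sigma\in A_v$. Leaves have height $0$, and the height of a variable is that of its node.

\begin{definition}
\label{def:restriction}
Given a pruned tree of height $H$, an integer $1\le t\le H$ and $p\in(0,1)$, the random restriction ${\cal R}(t,p)$ is sampled as follows.
\begin{enumerate}
\item For each internal node $v$ of height at most $t$, choose $s_v\in A_v$ uniformly and independently. The variable $g_v(s_v)$ is the \emph{key} of $v$. The key of a leaf $v$ is $\ell_v$.
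\item For each node $vx$ of height less than $t$, set its key to $\ip{s_v}{x}$. Make the keys of height $t$ stars. Assign independent uniform bits to all other variables of height at most $t$.
\item Independently make each variable of height greater than $t$ a star with probability $p$, and assign it a uniform bit otherwise.
\end{enumerate}
\end{definition}

Provided that no table loses all of its entries, the stars are the variables of a pruned tree of height $H-t$. Its leaves are the keys of height $t$, and its allowed sets are random subsets of the old ones. These subsets remain dense, by a routine estimate proved in Appendix \ref{app:deferred}. Write
\[
\eta=\exp\bigl(-2^{m/9}\bigr).
\]

\begin{lemma}
\label{lem:dense}
Let $\alpha p\ge2^{-m/8}$. Take at most $2^{m^2}$ sets, each $\alpha$-dense, and within each set retain every element independently with probability $p$. Except with probability $\eta$, all the resulting sets are $(\alpha p/2)$-dense.
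\end{lemma}

\subsection{Lists cannot find the keys}

\begin{lemma}
\label{lem:hide}
Suppose that all allowed sets are $2^{-m/20}$-dense. Let $\rho\sim{\cal R}(t,p)$, and let $y$ be a random completion of $\rho$. Let $b\ge1$ be an integer, and let $L$ be a list of width $K\le\min(2^{m/20},\,b\lambda^t)$. Then
\[
\Pr[\text{the winner of $L$ on $y$ contains at least $b$ keys of height $t$}]\le2\cdot2^{-mb/5}+\eta .
\]
\end{lemma}

\begin{proof}
Let $N_j$ be the number of keys of height $j$ in the winner, and put $b_j=b\lambda^{t-j}$. Then $N_0\le K\le b_0$. Suppose $N_t\ge b_t$, and take the least $j\ge1$ with $N_j\ge b_j$. For this $j$ the event
\[
{\cal E}_j:\qquad N_{j-1}\le\lambda b_j\quad\text{and}\quad N_j\ge b_j
\]
occurs. So it is enough to bound the probability of ${\cal E}_1\cup\cdots\cup{\cal E}_t$.

For an internal node $v$ of height at most $t$, let $\beta_v$ be the bit that $y$ assigns to its key, and let
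\[
B_v=\{\sigma\in A_v: y\text{ assigns }\beta_v\text{ to }g_v(\sigma)\}.
\]
Given $s_v$ and $\beta_v$, the set $B_v$ contains $s_v$, and it contains each other element of $A_v$ independently with probability $1/2$. It can therefore be coupled to contain a uniformly random subset of $A_v$. By Lemma \ref{lem:dense}, all the sets $B_v$ are $2^{-m/4}$-dense except with probability $\eta$.

Fix $j$, and reveal the following data:
\begin{itemize}
\item the secrets $s_v$ at all heights in $\{1,\ldots,t\}$ other than $j$;
\item the bits $\beta_v$ at height $j$;
\item all of $y$ except the keys of height $j-1$.
\end{itemize}
The first item determines which variables are the keys of height $j-1$. The data also determine the sets $B_v$ at height $j$.

The secrets and $y$ are jointly uniform, subject only to the constraints that the key of each node $vx$ of height less than $t$ equals $\ip{s_v}{x}$. An outcome consistent with the revealed data is obtained by choosing any $s_v\in B_v$ for each $v$ of height $j$, and these choices force the keys of height $j-1$. Conditioned on the data, the secrets at height $j$ are therefore uniform on $\prod_vB_v$.

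We now view $L$ as a sequence of systems whose blocks are the nodes of height $j$. Delete the terms that are falsified by the revealed part of $y$, and the terms with more than $\lambda b_j$ keys of height $j-1$. In each remaining term, a literal on the key of a node $vx$ of height $j-1$ is an equation $\ip{s_v}{x}=e$, and all other literals are already satisfied. Let the term carry the guess $(v,\sigma)$ for each of its variables $g_v(\sigma)$ of height $j$. Such a guess is correct exactly when the variable is a key.

If ${\cal E}_j$ occurs, then the winner of $L$ has not been deleted. It is then the winner of the sequence of systems, and it carries at least $b_j$ correct guesses. Whenever the sets $B_v$ at height $j$ are $2^{-m/4}$-dense, Theorem \ref{thm:guess} bounds the conditional probability of this by $2^{-mb_j/5}$. The total probability is at most
\[
\eta+\sum_{j=1}^t2^{-mb_j/5}\le\eta+2\cdot2^{-mb/5}.\qedhere
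\]
\end{proof}

\subsection{The switching lemma for RFS}

\begin{theorem}
\label{thm:switch}
Suppose that all allowed sets are $2^{-m/20}$-dense. Let $k$ be an integer with $2^{15}\le k\le2^{m/100}$, and let $\rho\sim{\cal R}(t,k^{-4})$. Then every DNF $F$ of width $w\le\min(k,\lambda^t/2)$ satisfies
\[
\Pr[\DT(F|_\rho)\ge k]\le4^{-k}.
\]
\end{theorem}

\begin{proof}
We may assume $w\ge1$. Fix $u$ with $k\le u<2k$ and a list of width at most $wu$, and put $b=\lceil u/2\rceil$. A winner with at least $u$ stars contains either $b$ keys of height $t$ or $b$ stars of greater height.

For the first case, note that $wu\le2k^2\le2^{m/20}$ and $wu\le b\lambda^t$. By Lemma \ref{lem:hide}, its probability is at most
\[
2\cdot2^{-mu/10}+\eta\le3\,(64k)^{-u}.
\]
Here we used $64k\le2^{m/10}$ and $\eta\le(64k)^{-2k}$, which hold because $k\le2^{m/100}$ and $m$ is large.

For the second case, the set of stars above height $t$ is independent of the completion $y$, and hence of the winner. Its probability is at most
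\[
\binom{wu}{b}k^{-4b}\le\left(\frac{2e}{k^3}\right)^b\le(64k)^{-2b}\le(64k)^{-u},
\]
since $k\ge2^{15}$.

Theorem \ref{thm:general} therefore applies with $\epsilon_u=4(64k)^{-u}$, and gives the bound $\sum_{u\ge k}4\cdot8^{-u}\le4^{-k}$.
\end{proof}

\section{Putting the pieces together}
\label{sec:together}

We prove the first part of Theorem \ref{thm:main}. The second part is in Appendix \ref{app:deferred}.

Set $k=\lceil(m/50)^c\rceil$ and $p=k^{-4}$, and let $C$ be a depth-$d$ circuit with at most $2^k$ gates. We have $c\ge1$, $c(d-1)\le h-1$ and $m^h\le2^{m/100}$. For large $m$ it follows that
\begin{equation}
\label{eq:params}
2^{15}\le k\le\lambda^c/2,\qquad k\le2^{m/100},\qquad k^{-5(d-1)}\ge m^{-5h}\ge2^{-m/20}.
\end{equation}

\paragraph{Sampling a legal input.}
Start from the full tree, with every allowed set equal to $\{0,1\}^m$. Apply $d$ restrictions in turn, each to the pruned tree left by the one before:
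\begin{itemize}
\item in round $1$, apply ${\cal R}(1,p)$;
\item in rounds $2,\ldots,d-1$, apply ${\cal R}(c,p)$;
\item in round $d$, apply ${\cal R}(H,p)$, where $H=h-1-(d-2)c\ge c$ is the remaining height.
\end{itemize}
Abort if an allowed set becomes empty. After round $d$ the only star is the key of the root, and we assign it a uniform bit. The result is a legal input whose value is that bit.

Conditioned on not aborting, this input is uniform among the legal inputs. Indeed, the allowed sets of different nodes evolve independently, and their distributions are invariant under permutations of $\{0,1\}^m$. So the secrets are independent and uniform. Every entry that is not a key, and also the value of the root, receives an independent uniform bit.

\paragraph{Removing the layers.}
Define the depth of a gate as the number of gates on a longest path from an input to it. For $i\le d-1$, say that round $i$ \emph{succeeds} if afterwards all allowed sets are $k^{-5i}$-dense and every gate of depth at most $i$ computes a function with a decision tree of depth at most $k$.

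Suppose that the rounds before round $i$ have succeeded. A gate of depth $i$, or its negation, is then a DNF of width $1$ if $i=1$, and of width at most $k$ if $i>1$. In both cases (\ref{eq:params}) shows that Theorem \ref{thm:switch} applies to round $i$. So the gate fails to simplify with probability at most $4^{-k}$. Since $p/2\ge k^{-5}$, Lemma \ref{lem:dense} shows that the density requirement fails with probability at most $\eta$. Summing over gates and rounds, all of the first $d-1$ rounds succeed except with probability $2^{-k}+h\eta$. In that case there is no abort, because dense sets are nonempty.

\paragraph{The last layer.}
After $d-1$ successful rounds, $C$ or its negation is a DNF $F$ of width at most $k\le\lambda^H$. Let $\rho$ be the restriction of round $d$, and suppose that $F|_\rho$ depends on the one remaining star. With probability $1/2$ the completion of $\rho$ satisfies $F$. When it does, every satisfied term contains the star, since otherwise $F|_\rho$ would be identically $1$. Applying Lemma \ref{lem:hide} with $b=1$ to the list of terms of $F$, we get
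\[
\Pr[F|_\rho\text{ is not constant}]\le4\cdot2^{-m/5}+2\eta .
\]
If $F|_\rho$ is constant, then $C$ equals the value of the root with probability exactly $1/2$.

Let $\delta=2^{-k}+4\cdot2^{-m/5}+(h+2)\eta$, which is at most $2\cdot2^{-m/50}$. We have shown that the process aborts with probability at most $\delta$, and that it produces an input on which $C$ is correct with probability at most $1/2+\delta$. The fraction of legal inputs on which $C$ is correct is therefore at most
\[
\frac{1/2+\delta}{1-\delta}\le\frac12+2^{-m/100}.
\]
This proves the first part of Theorem \ref{thm:main}. \qed

\section{The lower bound: discussion}
\label{sec:discussion}

The proof separates circuits from bounded polynomials in Lemma \ref{lem:hide}. A quantum algorithm finds a key of height $t$ with fewer than $2^{t+1}$ queries, while a list needs width more than $\lambda^t$. Thus the elementary gap of one query against $m$ is the only quantum advantage that we use. The switching lemma charges this gap once for each layer of the circuit.

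The theorem cannot be extended to circuits that count modulo an odd prime. On legal inputs,
\[
(-1)^{\val(v)}=2^{-m}\sum_{\sigma,x}(-1)^{g_v(\sigma)}\,(-1)^{\ip{\sigma}{x}}\,(-1)^{\val(vx)},
\]
so $\RFS_{m,h}$ is represented by a polynomial of degree at most $h+1$ over every field of odd characteristic. We do not know whether RFS is hard for constant-depth circuits with parity gates.

Our proof also relies on the tables being part of the input. Some later work on RFS \cite{Aar03,Rem16} fixes $g$ in advance, for instance to a function of the Hamming weight, and lets the algorithm depend on it. Theorem \ref{thm:main} does not cover this hard-wired version. In it, two legal inputs with different values disagree on at least a $2^{-h}$ fraction of the leaves, so no single variable can control the value of an internal node. A lower bound against the PH for a hard-wired $g$ remains open.

\begin{thebibliography}{GKPW19}

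\bibitem[Aar03]{Aar03}
S.~Aaronson. Quantum lower bound for recursive Fourier sampling. \emph{Quantum Information and Computation}, 3(2):165--174, 2003.

\bibitem[Aar10]{Aar10}
S.~Aaronson. BQP and the polynomial hierarchy. In \emph{STOC}, pages 141--150, 2010.

\bibitem[AIK22]{AIK22}
S.~Aaronson, D.~Ingram, and W.~Kretschmer. The acrobatics of BQP. In \emph{CCC}, 2022.

\bibitem[AYZ95]{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4):844--856, 1995.

\bibitem[BF92]{BF92}
L.~Babai and P.~Frankl. \emph{Linear Algebra Methods in Combinatorics}. University of Chicago, 1992.

\bibitem[BBC$^+$01]{BBC+01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 48(4):778--797, 2001.

\bibitem[BV97]{BV97}
E.~Bernstein and U.~Vazirani. Quantum complexity theory. \emph{SIAM J. Comput.}, 26(5):1411--1473, 1997. Preliminary version in STOC 1993.

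\bibitem[BHN$^+$26]{BHN+26}
A.~Bouland, A.~Huang, A.~Natarajan, I.~Shalit, and A.~Tal. $\mathrm{BQP}\subseteq\mathrm{IP}$ does not relativize. arXiv:2609.25680, 2026.

\bibitem[FU10]{FU10}
B.~Fefferman and C.~Umans. Pseudorandom generators and the BQP vs.\ PH problem. arXiv preprint, July 2010.

\bibitem[FSS84]{FSS84}
M.~Furst, J.~Saxe, and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Math. Systems Theory}, 17(1):13--27, 1984.

\bibitem[GKPW19]{GKPW19}
M.~G\"o\"os, P.~Kamath, T.~Pitassi, and T.~Watson. Query-to-communication lifting for $\mathrm{P}^{\mathrm{NP}}$. \emph{Computational Complexity}, 28(1):113--144, 2019.

\bibitem[H{\aa}s86]{Has86}
J.~H{\aa}stad. Almost optimal lower bounds for small depth circuits. In \emph{STOC}, pages 6--20, 1986.

\bibitem[Joh08]{Joh08}
B.~Johnson. \emph{Upper and Lower Bounds for Recursive Fourier Sampling}. PhD thesis, University of California, Berkeley, 2008.

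\bibitem[Kel21]{Kel21}
Z.~Kelley. An improved derandomization of the switching lemma. In \emph{STOC}, 2021.

\bibitem[Lyu22]{Lyu22}
X.~Lyu. Improved pseudorandom generators for $\mathrm{AC}^0$ circuits. In \emph{CCC}, 2022.

\bibitem[Man26]{Man26}
A.~Mantri. Classical verification of quantum computation beyond the polynomial hierarchy. arXiv:2610.37635, 2026.

\bibitem[McK12]{McK12}
M.~McKague. Interactive proofs with efficient quantum prover for recursive Fourier sampling. \emph{Chicago J. Theoretical Computer Science}, 2012.

\bibitem[RT22]{RT22}
R.~Raz and A.~Tal. Oracle separation of BQP and PH. \emph{J. ACM}, 69(4), 2022. Preliminary version in STOC 2019.

\bibitem[Raz95]{Raz95}
A.~Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In \emph{Feasible Mathematics II}, pages 344--386. Birkh\"auser, 1995.

\bibitem[Rem16]{Rem16}
Z.~Remscrim. The Hilbert function, algebraic extractors, and recursive Fourier sampling. In \emph{FOCS}, 2016.

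\end{thebibliography}

\appendix

\section{Deferred proofs}
\label{app:deferred}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Fix one of the sets and an affine subspace $W$ with $|W|\ge2^{m/4}$. The number of retained elements in $W$ is binomial, with mean at least $\alpha p|W|\ge2^{m/8}$. By the Chernoff bound, it falls below half its mean with probability at most $\exp(-2^{m/8}/8)$. There are at most $2^{m^2+m}$ affine subspaces, so the total failure probability is at most $2^{2m^2+m}\exp(-2^{m/8}/8)\le\eta$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
Since $c+1=\lceil h/(d-1)\rceil$, we can cut the tree into at most $d-1$ bands of height at most $c+1$. Call a node \emph{basic} if the path to it from the root uses only unit vectors. There are at most $2m^h$ basic nodes, and the secret of a basic node is the string of values of its $m$ basic children.

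Let $v$ be a basic node at the top of a band. On legal inputs, $\val(v)$ is computed by a decision tree that queries table entries inside the band and values of basic nodes at the bottom of the band. Its depth is at most $1+m+\cdots+m^{c+1}\le2m^{c+1}$. Hence $\val(v)$ and its negation have both DNFs and CNFs in these quantities, each with at most $2^{2m^{c+1}}+1$ gates.

Use DNFs and CNFs in alternate bands, and merge adjacent layers of the same type. The resulting circuit has depth at most $d$ and size at most $4m^h\bigl(2^{2m^{c+1}}+1\bigr)\le2^{3m^{c+1}}$.
\end{proof}

\section{The formulations with one size parameter}
\label{app:formulations}

Let $n$ be a large power of two. In the \emph{halving} formulation, a node at depth $j\le\log n$ has a secret of length $n/2^j$, one child for each string of that length, and its own table. In the \emph{single-function} formulation, the tree is that of $\RFS_{n,\log n}$, and the input consists of the leaf bits and one table $g:\{0,1\}^n\to\{0,1\}$ that serves as $g_v$ for every $v$. In both formulations the exact quantum algorithm runs in time polynomial in $n$.

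A \emph{projection} is a map in which each output bit is a constant, an input bit, or a negated input bit. Composing a circuit with a projection increases neither its size nor its depth.

\begin{proposition}
\label{prop:projection}
Let $m=\lfloor\sqrt n\rfloor$. There is a projection taking legal inputs of $\RFS_{m,h}$ to legal inputs with the same value of
\begin{enumerate}
\item the halving formulation, for $h=\lfloor\frac12\log n\rfloor$;
\item the single-function formulation, for $h=\log n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Secrets at depth less than $h$ have length at least $m$. To a node of the large tree at depth at most $h$, associate the node $v$ of the small tree obtained by truncating each step of its path to $m$ bits. If the depth is less than $h$, give the large node the table that applies $g_v$ to the first $m$ bits of its argument. If the depth is $h$, give it the constant table $\ell_v$. Set all deeper tables and all leaves to $0$.

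Nodes at depth at least $h$ then have secret $0$. By induction upwards, a node at smaller depth has the secret $s_v$ padded with zeros, and has value $\val(v)$.

(2) Write $n$-bit strings as pairs whose second component has $m$ bits. Assign distinct tags $\tau(v,e)\in\{0,1\}^{n-m}$ to the pairs consisting of an internal node $v$ of the small tree and a bit $e$. This is possible because $mh+1\le n-m$. Define
\[
g\bigl(\tau(v,e),\sigma\bigr)=g_v(\sigma)\oplus e,
\]
and let $g$ be $0$ elsewhere.

Label the root of the large tree with the pair $(\text{root},0)$. If a node has label $(v,e)$, give its child indexed by $(x',x)$ the label $\bigl(vx,\ip{\tau(v,e)}{x'}\bigr)$. The labels do not depend on the input. Give a leaf with label $(v,e)$ the bit $\ell_v\oplus e$. By induction upwards, an internal node with label $(v,e)$ has secret $\bigl(\tau(v,e),s_v\bigr)$ and value $\val(v)\oplus e$.
\end{proof}

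\section{From the circuit bound to an oracle}
\label{app:oracle}

We derive Corollary \ref{cor:oracle} by the standard argument. For each large power of two $n$, independently choose a uniform legal input of $\RFS_{m,h}$, with $m$ and $h$ as in Proposition \ref{prop:projection}, and apply the projection. Store the resulting instance in the oracle $O$, on strings of length at least $n$ that are used for no other instance. The RFS language consists of the strings $1^n$ whose instance has value $1$. It is in $\mathrm{EQP}^O$ for every outcome.

Consider an alternating oracle machine that is clocked to use time $T=T(n)$ and at most $k=k(n)\ge1$ quantifier blocks. Suppose that for large $n$,
\begin{equation}
\label{eq:clock}
k\le(\log n)/20\qquad\text{and}\qquad T\le n^{(\log n)/(20k)}.
\end{equation}
Fix all instances other than the one for $n$. The output of the machine on $1^n$ is then computed from that instance by a circuit of depth $d=k+1$ and size $2^{O(T)}$ \cite{FSS84}. For large $n$ we have $c=\lfloor(h-1)/k\rfloor\ge(\log n)/(5k)$ and $m/50\ge n^{0.4}$. So
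\[
(m/50)^c\ge n^{0.08(\log n)/k}=\omega(T),
\]
and by Theorem \ref{thm:main} the machine is correct on $1^n$ with probability at most $2/3$.

Choose large powers of two $n_1<n_2<\cdots$ such that each $n_i$ exceeds the running time of the machine on all the earlier ones. Correctness on $1^{n_1},\ldots,1^{n_{i-1}}$ does not depend on the instance for $n_i$. Hence the machine is correct on the first $i$ of these inputs with probability at most $(2/3)^i$, and it decides the language with probability $0$.

It remains to note that countably many clocked machines cover the corollary. For constant $k$, take $T=n^{(\log n)/(20k)}$. For a machine with running time $n^q$ and $o(\log n)$ alternations, take $k=\lfloor(\log n)/(20q)\rfloor$ from some input length onwards. Both choices satisfy (\ref{eq:clock}), so the oracle has all the stated properties with probability $1$. \qed

\end{document}
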